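\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\Exc}{\mathcal{E}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\epsilon}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Var}{\operatorname{Var}}

\title{Prime Hasse principles via periodic local densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang deduced from a Hooley--Manin conjecture on the Fermat cubic fourfold that almost all admissible integers, and almost all admissible primes, are sums of three cubes.
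We give a short elementary proof, under the same hypotheses and with slightly smaller exceptional sets.
\end{abstract}

\maketitle

\section{Introduction}

Write $F_0(\bm{y}) := y_1^3+y_2^3+y_3^3$, and call $a\in\ZZ$ \emph{admissible} if $a\not\equiv\pm4\bmod{9}$.
Every element of $F_0(\ZZ^3)$ is admissible, and the failures of the converse form the set
\begin{equation*}
\Exc := \{a\in\ZZ : a \textnormal{ is admissible and } a\notin F_0(\ZZ^3)\}.
\end{equation*}
Wang \cite{Wan25} bounded $\Exc$, both among the integers and among the primes, under hypotheses on the zeros of the six-variable form $F(\bm{x}) := F_0(\bm{y})-F_0(\bm{z})$, where $\bm{x}=(\bm{y},\bm{z})$.
We recall these hypotheses in the notation of that paper.

A point $\bm{x}\in\ZZ^6$ is \emph{special} if it lies in a $3$-dimensional subspace of $\QQ^6$ on which $F$ vanishes.
A weight $w\in C^\infty_c(\RR^6)$ is \emph{clean} if no coordinate vanishes anywhere on $\Supp w$.
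For clean $w$ and integers $X,d,q\ge1$, put
\begin{align*}
N_w(X;d) &:= \sum_{\bm{x}\in\ZZ^6:\, F(\bm{x})=0,\; d\mid F_0(\bm{y}),F_0(\bm{z})} w(\bm{x}/X), \\
\rho(q;d) &:= q^{-5}\,\#\{\bm{x}\in(\ZZ/q\ZZ)^6 : q\mid F(\bm{x}),\; \gcd(q,d)\mid F_0(\bm{y}),F_0(\bm{z})\}, \\
\sigma_p(d) &:= \lim_{l\to\infty}\rho(p^l;d), \qquad
\Sing(d) := \prod_p \sigma_p(d), \qquad
\sigma_{\infty,w} := \lim_{\eps\to0}\frac{1}{2\eps}\int_{\abs{F(\bm{x})}\le\eps} w(\bm{x})\,d\bm{x}.
\end{align*}
The error term in the expected asymptotic for $N_w(X;d)$ is
\begin{equation}
\label{EQN:error}
E_w(X;d) := N_w(X;d)-\Sing(d)\sigma_{\infty,w}X^3
-\sum_{\textnormal{special }\bm{x}\in\ZZ^6:\, d\mid F_0(\bm{y}),F_0(\bm{z})} w(\bm{x}/X).
\end{equation}
The qualitative hypothesis, in the spirit of \cite{Hoo86,FMT89}, is
\begin{equation}
\label{HYP:soft}
\lim_{X\to\infty}X^{-3}E_w(X;1)=0 \quad\textnormal{for every clean $w$}.
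\end{equation}
The quantitative hypothesis has parameters $\xi\in\{0,1\}$, $\delta>0$, and $k\in\ZZ_{\ge1}$.
It reads
\begin{equation}
\label{HYP:hard}
E_w(X;d)\ll \norm{w}_{k,\infty}B(w)^kX^{3-\delta}
\quad\textnormal{uniformly for clean $w$ and $d\le X^{\xi\delta}$},
\end{equation}
with $\norm{w}_{k,\infty}$ and $B(w)$ as in \S\ref{SUBSEC:conventions}.

\begin{theorem}
\label{THM:integers}
If \eqref{HYP:soft} holds, then $\Exc$ has density $0$.
If \eqref{HYP:hard} holds for $\xi=0$ and some $(\delta,k)$, then for an absolute constant $C$ and all $A\ge3$ we have
\begin{equation*}
\#(\Exc\cap[-A,A]) \ll \frac{A\exp(C\sqrt{\log\log A})}{\log A}.
\end{equation*}
\end{theorem}

\begin{theorem}
\label{THM:primes}
If \eqref{HYP:hard} holds for $\xi=1$ and some $(\delta,k)$, then for all $A\ge3$ we have
\begin{equation*}
\#\{\textnormal{primes }p\le A : p\in\Exc\} \ll \frac{A(\log\log A)^{18}}{(\log A)^2}.
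\end{equation*}
\end{theorem}

These results contain \cite[Theorems~1.1 and~1.2]{Wan25}, where the bounds are $O_\eps(A/(\log A)^{1-\eps})$ and $O_\eps(A/(\log A)^{2-\eps})$.
They relate to earlier work as follows.
\begin{enumerate}
\item The overall strategy is that of Ghosh--Sarnak \cite{GS22} and Diaconu \cite{Dia19}.
One counts representations in a region reaching far into a cusp, and bounds the variance of the count about a local model.
The first assertion of Theorem~\ref{THM:integers} goes back to \cite[Theorem~2.1.8]{Wan22}.
The idea of sieving the variance to reach the primes is from \cite{Wan25}.

\item The qualitative arguments in \cite{GS22,Dia19,Wan22} model the singular series by a finite product of local densities.
So does the function field argument of Browning--Glas--Wang \cite[\S\S3--4]{BGW24}, which is close to our \S\ref{SUBSEC:expand} when $d=1$.

\item The quantitative argument in \cite{Wan25} replaces the product by a truncated series.
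Showing that this series is rarely small takes a mollifier and high moment estimates \cite[\S3]{Wan25}.
Mishra \cite{Mis24} follows the same route for Markoff type surfaces.

\item We make no progress on the hypotheses themselves.
See \cite{Wan23} for a derivation of \eqref{HYP:soft} from other conjectures, mainly on $L$-functions.
\end{enumerate}

Our point is that a finite product already gives the quantitative theorems.
Suppose the region consists of $L$ dyadic pieces.
The diagonal solutions $\bm{y}=\bm{z}$ then contribute about $1/L$ to the relative variance, so the model need not be any more accurate than that.
A prime $p$ omitted from the model contributes only $O(p^{-2})$.
Hence it is enough to model the primes $p\le L$.
The resulting density has period $e^{O(L)}$, which is a small power of $X$ even when $L$ is a small multiple of $\log X$.
It can be averaged by Riemann sums, and bounded below one prime at a time.

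Two further choices shorten the proof.
We sieve only by primes $p>L$, so that the sieve moduli are coprime to the period.
We also build the Jacobian $3y_3^2$ into the weight, so that the real density is exactly $L$ times a fixed function.
The price is that we do not recover the variance formula of \cite[\S2]{Wan25}, which allows general weights and a more accurate model.

The variance is computed in \S\ref{SEC:variance}, the model is bounded below in \S\ref{SEC:lower}, and the theorems are deduced in \S\ref{SEC:apply}.
No result of \cite{Wan25} is used.

\subsection{Conventions}
\label{SUBSEC:conventions}

The letter $p$ denotes a prime, $\mu$ is the M\"obius function, and $\omega(n)$ counts the distinct prime factors of $n$.
We write $\EE$ for an average over a finite set, $\bm{1}_E$ for the indicator of a condition $E$, and $e(t)$ for $e^{2\pi it}$.
For $f\in C^\infty_c(\RR^n)$, the norm $\norm{f}_{k,\infty}$ is the largest supremum norm of a partial derivative of $f$ of order at most $k$.
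For clean $w$, the integer $B(w)$ is the least $B\ge1$ with $B^{-1}\le\abs{x_i}\le B$ on $\Supp w$ for all $i$.

Implied constants are absolute unless a subscript says otherwise.
Once \eqref{HYP:hard} is assumed, they may also depend on $\delta$, $k$, and the constant in \eqref{HYP:hard}.

We use Hensel's lemma, the estimates of Chebyshev and Mertens, and three other textbook facts.
First, the Gauss sum $\tau(\chi)$ of a nontrivial character modulo $p$ has modulus $p^{1/2}$.
Second, $\#(U+V)\ge\min(p,\#U+\#V-1)$ for nonempty $U,V\subseteq\FF_p$ (Cauchy--Davenport).
Third, by \cite[Theorem~4.2]{Vau97},
\begin{equation}
\label{INEQ:complete-sum}
S(q,u) := \sum_{y\bmod q}e(uy^3/q)\ll q^{2/3} \quad\textnormal{if $\gcd(u,q)=1$}.
\end{equation}

\section{Variance about a periodic model}
\label{SEC:variance}

Let $L\ge3$ and $X\ge1$ be integers.
For $q\ge1$ and $a\in\ZZ$, put
\begin{equation*}
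s_q(a) := q^{-2}\,\#\{\bm{y}\in(\ZZ/q\ZZ)^3 : F_0(\bm{y})\equiv a\bmod q\}.
\end{equation*}
Both $s_q(a)$ and $\rho(q;1)$ are multiplicative in $q$, by the Chinese remainder theorem.
Our period will be
\begin{equation*}
M := \prod_{p\le L}p^{l_p}, \quad\textnormal{where } p^{l_p}\le L^2<p^{l_p+1}.
\end{equation*}
Chebyshev's estimate gives $M\le L^{2\pi(L)}\le e^{O(L)}$.

Fix once and for all two smooth functions $\psi,\phi\ge0$.
We take $\psi$ to be supported in $[-2,2]$ and positive on $[-1,1]$, with $\int_\RR\psi^2=1$.
We take $\phi$ to be compactly supported in $(1,2)\times(3,4)$, with $\int_{\RR^2}\phi=1$.
From now on, let
\begin{equation}
\label{EQN:weight}
\nu(\bm{y}) := 3y_3^2\,\psi(F_0(\bm{y}))\sum_{j=1}^{L}4^{-j}\phi(2^{-j}y_1,2^{-j}y_2),
\qquad w(\bm{y},\bm{z}) := \nu(\bm{y})\nu(\bm{z}).
\end{equation}
The representation count, its model, and the variance over multiples of $d$ are
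\begin{gather*}
N(a) := \sum_{\bm{y}\in\ZZ^3:\,F_0(\bm{y})=a}\nu(\bm{y}/X),
\qquad m(a) := L\,\psi(a/X^3)\,s_M(a), \\
\Var(d) := \sum_{a\in d\ZZ}(N(a)-m(a))^2.
\end{gather*}

\subsection{The finite places}

Write $\rho := \rho(M;1)$.
Sorting the solutions of $F_0(\bm{y})\equiv F_0(\bm{z})\bmod M$ by the common value, or by $\bm{y}$, shows that
\begin{equation}
\label{EQN:two-means}
\EE_{a\bmod M}[s_M(a)^2]=\EE_{\bm{y}\bmod M}[s_M(F_0(\bm{y}))]=\rho.
\end{equation}
If $p\ne3$, then every nonzero solution of $F_0(\bm{y})=a$ over $\FF_p$ is nonsingular, and so has exactly $p^{2(l-1)}$ lifts to a solution modulo $p^l$.
Thus for $p\ne3$ and $l\ge1$,
\begin{equation}
\label{EQN:Hensel}
s_{p^l}(a)=s_p(a) \quad\textnormal{if $p\nmid a$},
\qquad s_{p^l}(a)\ge s_p(a)-p^{-2} \quad\textnormal{if $p\mid a$}.
\end{equation}

The following estimates are classical in nature; compare \cite{HB92} and \cite[\S\S3--4]{BGW24}.

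\begin{lemma}
\label{LEM:local}
\leavevmode
\begin{enumerate}
\item For all $p$ and $a$, we have $\abs{s_p(a)-1}\le 8p^{-1}\gcd(a,p)^{1/2}$.
\item We have $1\le\sigma_p(1)\le1+O(p^{-2})$.
Moreover, $\rho\ll1$ and $\Sing(1)=\rho+O(1/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\nmid u$ we have $S(p,u)=\sum_\chi\overline{\chi}(u)\tau(\chi)$, where $\chi$ runs over the characters of order $3$ modulo $p$.
There are at most two of these, so $\abs{S(p,u)}\le2p^{1/2}$.
By orthogonality,
\begin{equation*}
s_p(a)-1=p^{-3}\sum_{\chi_1,\chi_2,\chi_3}\tau(\chi_1)\tau(\chi_2)\tau(\chi_3)
\sum_{u\in\FF_p^\times}\overline{\chi_1\chi_2\chi_3}(u)\,e(-ua/p).
\end{equation*}
The inner sum has modulus at most $p^{1/2}$ if $p\nmid a$, and at most $p$ otherwise.
This gives (1).

Orthogonality also gives
\begin{equation*}
\rho(p^l;1)=\sum_{u\bmod p^l}\abs{p^{-l}S(p^l,u)}^6
=1+\sum_{j=1}^{l}\,\sum_{u\in(\ZZ/p^j\ZZ)^\times}\abs{p^{-j}S(p^j,u)}^6.
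\end{equation*}
The term $j=1$ is $O(p^{-2})$, and the $j$th term is $O(p^{-j})$ by \eqref{INEQ:complete-sum}.
Hence
\begin{equation*}
1\le\sigma_p(1)/\rho(p^l;1)\le1+O(p^{-\max(2,l+1)}) \quad\textnormal{for all $l\ge0$}.
\end{equation*}
The case $l=0$ bounds $\sigma_p(1)$, and shows that $\Sing(1)$ converges.
Taking $l=l_p$ for $p\le L$, and $l=0$ for $p>L$, we get
\begin{equation*}
1\le\Sing(1)/\rho\le\prod_{p\le L}(1+O(L^{-2}))\prod_{p>L}(1+O(p^{-2}))=1+O(1/L). \qedhere
\end{equation*}
\end{proof}

Three densities will appear when we expand $\Var(d)$.
For square-free $d$ coprime to $M$, put
\begin{equation*}
h_0(d) := \frac1d, \qquad h_1(d) := \frac{s_d(0)}{d}, \qquad
h_2(d) := \frac{\Sing(d)}{\Sing(1)}=\prod_{p\mid d}\frac{\sigma_p(p)}{\sigma_p(1)}.
\end{equation*}
Each is nonnegative and multiplicative.
The next lemma is needed only for Theorem~\ref{THM:primes}.

\begin{lemma}
\label{LEM:sifted-densities}
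We have $h_i(p)\ll1/p$ for $p>L$ and $i\in\{0,1,2\}$.
If $P$ is square-free and coprime to $M$, and $\Pi_i := \prod_{p\mid P}(1-h_i(p))$, then
\begin{equation*}
\Pi_1,\Pi_2\ll\Pi_0 \quad\textnormal{and}\quad \Pi_2-2\Pi_1+\Pi_0\ll\Pi_0/L.
\end{equation*}
\end{lemma}

\begin{proof}
Let $p>L$ and $u_p := \EE_{a\in\FF_p^\times}[s_p(a)]$.
Since $\sum_{a\in\FF_p}s_p(a)=p$, Lemma~\ref{LEM:local}(1) gives
\begin{equation*}
u_p=\frac{p-s_p(0)}{p-1}=1+O(p^{-3/2}), \qquad 1-h_1(p)=(1-p^{-1})u_p.
\end{equation*}
By \eqref{EQN:Hensel}, for every $l\ge1$ we have
\begin{equation*}
\rho(p^l;1)-\rho(p^l;p)=p^{-l}\sum_{a\in(\ZZ/p^l\ZZ)^\times}s_{p^l}(a)^2
=(1-p^{-1})\,\EE_{a\in\FF_p^\times}[s_p(a)^2].
\end{equation*}
The last average is $u_p^2+O(p^{-2})$, because $s_p(a)-u_p\ll1/p$ on $\FF_p^\times$.
Letting $l\to\infty$ and dividing by $\sigma_p(1)$, we find from Lemma~\ref{LEM:local}(2) that
\begin{equation*}
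1-h_2(p)=(1-p^{-1})(u_p^2+O(p^{-2})).
\end{equation*}
These formulas show that $h_i(p)\ll1/p$.
Now let $U := \prod_{p\mid P}u_p$.
All primes dividing $P$ exceed $L$, so
\begin{equation*}
U=1+O(L^{-1/2}), \qquad \Pi_1=U\,\Pi_0, \qquad \Pi_2=(U^2+O(1/L))\,\Pi_0.
\end{equation*}
Therefore $\Pi_2-2\Pi_1+\Pi_0=((U-1)^2+O(1/L))\,\Pi_0\ll\Pi_0/L$.
\end{proof}

\subsection{The real place}

\begin{lemma}
\label{LEM:weight}
The weights \eqref{EQN:weight} have the following properties.
\begin{enumerate}
\item The weight $w$ is clean, $B(w)\le2^{L+3}$, and $\norm{\nu}_{k,\infty},\norm{w}_{k,\infty}\le e^{O_k(L)}$.
\item We have $\int\nu(\bm{y})\psi(F_0(\bm{y}))\,d\bm{y}=L$ and $\sigma_{\infty,w}=L^2$.
Also, $\kappa := L^{-2}\int\nu^2\ll1/L$.
\item A point $(\bm{y},\bm{z})\in\ZZ^6$ with $w(\bm{y}/X,\bm{z}/X)\ne0$ is special if and only if $\bm{y}=\bm{z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the support of the $j$th term of $\nu$, we have $2^j<y_1<2^{j+1}<y_2<2^{j+2}$ and $\abs{F_0(\bm{y})}\le2$.
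Since $-y_3^3=y_2^3+y_1^3-F_0(\bm{y})$, it follows that
\begin{equation}
\label{INEQ:support}
2<y_1<y_2<-y_3<2^{j+3}.
\end{equation}
Together with the product and chain rules, this gives (1).
It also gives $0\le\nu\ll1$, since the $L$ terms have disjoint supports.

For fixed $y_1,y_2$, the substitution $t=F_0(\bm{y})$ has $dt=3y_3^2\,dy_3$.
So for every bounded Borel function $f$,
\begin{equation*}
\int_{\RR^3}\nu(\bm{y})f(F_0(\bm{y}))\,d\bm{y}=L\int_\RR\psi(t)f(t)\,dt.
\end{equation*}
The choice $f=\psi$ gives the first identity in (2), and $f=1$ gives $\int\nu^2\ll\int\nu\ll L$.
Applying the formula in both $\bm{y}$ and $\bm{z}$ gives
\begin{equation*}
\sigma_{\infty,w}=\lim_{\eps\to0}\frac{L^2}{2\eps}\iint_{\abs{t-t'}\le\eps}\psi(t)\psi(t')\,dt\,dt'=L^2.
\end{equation*}

Points with $\bm{y}=\bm{z}$ are clearly special.
For the converse, we recall the classical description of a $3$-dimensional space $\Lambda\subseteq\QQ^6$ with $F\vert_\Lambda=0$.
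Label the linear forms $y_1,y_2,y_3,-z_1,-z_2,-z_3$ on $\Lambda$ as $t_1,t_2,t_3,\ell_1,\ell_2,\ell_3$, in such an order that the $t_i$ are coordinates on $\Lambda$.
Then $\sum\ell_i^3=-\sum t_i^3$ in $\QQ[t_1,t_2,t_3]$.
Taking Hessian determinants shows that $t_1t_2t_3$ is a constant multiple of $\ell_1\ell_2\ell_3$.
By unique factorization, $\ell_i=c_it_i$ after reordering, and then $c_i^3=-1$.
Thus at a special point the six numbers $y_1,y_2,y_3,-z_1,-z_2,-z_3$ cancel in pairs.
If the point has nonzero weight, then $\abs{y_1}<\abs{y_2}<\abs{y_3}$ and $\abs{z_1}<\abs{z_2}<\abs{z_3}$ by \eqref{INEQ:support}, which forces $\bm{y}=\bm{z}$.
\end{proof}

\begin{lemma}
\label{LEM:Riemann}
Let $n\in\{1,3\}$ and $B,T\ge1$.
Let $f\in C^\infty_c(\RR^n)$ be supported in $[-B,B]^n$, and let $G$ be a real function on $(\ZZ/q\ZZ)^n$.
Then
\begin{equation*}
\sum_{\bm{v}\in\ZZ^n}G(\bm{v})f(\bm{v}/T)
=T^n\,\EE[G]\int_{\RR^n}f+O(\max\abs{G}\cdot\norm{f}_{1,\infty}B^nqT^{n-1}).
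\end{equation*}
\end{lemma}

\begin{proof}
If $q>T$, the error term absorbs both the sum and the main term.
Suppose $q\le T$, and fix a class $\bm{b}\bmod q$.
The points $\bm{v}/T$ with $\bm{v}\equiv\bm{b}$ are the corners of a tiling by cubes of side $q/T$.
On each cube $f$ varies by $O(\norm{f}_{1,\infty}q/T)$, and the cubes meeting $\Supp f$ have total volume $O(B^n)$.
So $(q/T)^n\sum_{\bm{v}\equiv\bm{b}}f(\bm{v}/T)=\int f+O(\norm{f}_{1,\infty}B^nq/T)$.
Multiply by $(T/q)^nG(\bm{b})$ and sum over $\bm{b}$.
\end{proof}

\subsection{Expanding the square}
\label{SUBSEC:expand}

The following formula is unconditional.

\begin{proposition}
\label{PROP:variance}
If $d$ is square-free and coprime to $M$, then
\begin{equation*}
\Var(d)=L^2X^3\bigl[\Sing(1)h_2(d)-2\rho h_1(d)+\rho h_0(d)+\kappa h_1(d)\bigr]+R(d),
\end{equation*}
where $\abs{R(d)}\le\abs{E_w(X;d)}+e^{O(L)}dX^2$.
\end{proposition}

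\begin{proof}
We have $\sum_{a\in d\ZZ}N(a)^2=N_w(X;d)$.
So by \eqref{EQN:error}, Lemma~\ref{LEM:weight}, and the definition of $m(a)$,
\begin{align*}
\sum_{a\in d\ZZ}N(a)^2
&=\Sing(d)L^2X^3+E_w(X;d)+\sum_{\bm{y}\in\ZZ^3}\bm{1}_{d\mid F_0(\bm{y})}\cdot\nu(\bm{y}/X)^2, \\
\sum_{a\in d\ZZ}N(a)m(a)
&=L\sum_{\bm{y}\in\ZZ^3}\bm{1}_{d\mid F_0(\bm{y})}s_M(F_0(\bm{y}))\cdot\nu(\bm{y}/X)\psi(F_0(\bm{y}/X)), \\
\sum_{a\in d\ZZ}m(a)^2
&=L^2\sum_{a\in\ZZ}\bm{1}_{d\mid a}s_M(a)^2\cdot\psi(a/X^3)^2.
\end{align*}
Apply Lemma~\ref{LEM:Riemann} with $q=dM$ to the three sums on the right, taking $T=X$ in the first two and $T=X^3$ in the third.
By \eqref{EQN:two-means} and the Chinese remainder theorem, the periodic factors have means $h_1(d)$, $\rho h_1(d)$, and $\rho h_0(d)$.
The smooth factors have integrals $\kappa L^2$, $L$, and $1$.
Each error is at most $e^{O(L)}dX^2$, by Lemma~\ref{LEM:weight}(1) and the bound $s_M\le M\le e^{O(L)}$.
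\end{proof}

\section{Lower bounds for periodic densities}
\label{SEC:lower}

Let $\omega_L(a)$ be the number of primes $p\le L$ dividing $a$.
As in \cite[\S3]{Wan25} and \cite[\S3]{BGW24}, we bound each local factor by keeping only primitive solutions.

\begin{lemma}
\label{LEM:lower}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}
\item Every admissible $a$ satisfies $s_M(a)\gg(\log L)^{-8}\exp(-C_0\sqrt{\omega_L(a)})$.
\item For $A\ge1$, all but $O(A/L)$ admissible $a$ with $0<\abs{a}\le A$ satisfy $\omega_L(a)\le3\log L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be admissible.
We first check that $s_{p^l}(a)\ge p^{-2}$ for all $p$ and all $l\ge1$.

For $p\ne3$, it suffices by Hensel's lemma to find one nonzero solution over $\FF_p$.
If $p\mid a$, take $(1,-1,0)$.
If $p\nmid a$, any solution will do.
One exists by Cauchy--Davenport, since $\FF_p$ contains at least $(p+2)/3$ cubes.

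For $p=3$, choose $b,c\in\{0,\pm1\}$ with $a-b-c\equiv\pm1\bmod9$.
Whenever $(y_2,y_3)\equiv(b,c)\bmod3$, the number $a-y_2^3-y_3^3$ is $\pm1$ modulo $9$, and is therefore a cube modulo $3^l$.
This gives at least $3^{2l-2}$ solutions, as required.

Hence the primes $p\le100$ contribute a factor $\gg1$ to $s_M(a)$.
For the others, \eqref{EQN:Hensel} and Lemma~\ref{LEM:local}(1) give
\begin{equation*}
s_M(a)\gg\prod_{100<p\le L}(1-8p^{-1})\prod_{100<p\le L:\,p\mid a}(1-9p^{-1/2}).
\end{equation*}
Now (1) follows from Mertens' estimate and the bound
\begin{equation*}
\sum_{p\le L:\,p\mid a}p^{-1/2}\le\sum_{1\le n\le\omega_L(a)}n^{-1/2}\le2\sqrt{\omega_L(a)}.
\end{equation*}

For (2), note that $2^{\omega_L(a)}$ counts the square-free divisors of $\gcd(a,M)$.
Thus
\begin{equation*}
\sum_{0<\abs{a}\le A}2^{\omega_L(a)}\le2A\prod_{p\le L}(1+p^{-1})\ll A\log L.
\end{equation*}
Each $a$ with $\omega_L(a)>3\log L$ contributes more than $L^2$ to this sum.
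\end{proof}

\section{Applying the variance formula}
\label{SEC:apply}

We may assume that $A$ is large.
Put $X := \lceil A^{1/3}\rceil$.
If $a\in\Exc\cap[-A,A]$, then $a\ne0$, $N(a)=0$, and $\psi(a/X^3)\gg1$.
So
\begin{equation}
\label{INEQ:exception-cost}
(N(a)-m(a))^2\gg L^2s_M(a)^2 \quad\textnormal{for all } a\in\Exc\cap[-A,A].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:integers}]
For $d=1$, the bracket in Proposition~\ref{PROP:variance} equals $\Sing(1)-\rho+\kappa$, which is $O(1/L)$ by Lemmas~\ref{LEM:local} and~\ref{LEM:weight}.
By Lemma~\ref{LEM:lower}, all but $O(A/L)$ elements of $\Exc\cap[-A,A]$ satisfy $s_M(a)^{-1}\le e^{O(\sqrt{\log L})}$.
Summing \eqref{INEQ:exception-cost} over these elements gives
\begin{equation}
\label{INEQ:integer-bound}
\frac{\#(\Exc\cap[-A,A])}{A}
\ll\frac1L+e^{O(\sqrt{\log L})}\frac{\Var(1)}{L^2X^3}
\ll e^{O(\sqrt{\log L})}\left(\frac1L+\frac{\abs{R(1)}}{X^3}\right).
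\end{equation}

Assume \eqref{HYP:soft}.
For fixed $L$ the weight $w$ is fixed, so $R(1)/X^3\to0$ as $A\to\infty$.
Letting $A\to\infty$ and then $L\to\infty$ in \eqref{INEQ:integer-bound} shows that $\Exc$ has density $0$.

Now assume \eqref{HYP:hard}, for either value of $\xi$.
Decreasing $\delta$ weakens the hypothesis, so we may suppose $\delta\le1/2$.
Take
\begin{equation}
\label{EQN:choose-L}
L := \lfloor c\log X\rfloor,
\end{equation}
where $c\in(0,1)$ is small enough in terms of $\delta$ and $k$.
By Proposition~\ref{PROP:variance} and Lemma~\ref{LEM:weight}(1), every square-free $d\le X^{\xi\delta}$ coprime to $M$ satisfies
\begin{equation}
\label{INEQ:remainder}
R(d)\ll e^{O_k(L)}(X^{3-\delta}+X^{2+\delta})\ll X^{3-\delta/2}.
\end{equation}
Inserting the case $d=1$ into \eqref{INEQ:integer-bound} completes the proof.
\end{proof}

For the primes we can afford to lose powers of $\log\log A$, so Brun's pure sieve is enough.
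It is standard (see \cite[Chapter~6]{IK04}), and we include the proof.

\begin{lemma}
\label{LEM:Brun}
Let $P$ be square-free, let $r\ge2$ be even, and put $\lambda(d) := \mu(d)\bm{1}_{d\mid P}\bm{1}_{\omega(d)\le r}$.
Then $\sum_{d\mid a}\lambda(d)\ge\bm{1}_{\gcd(a,P)=1}$ for all $a\in\ZZ$.
If $h\ge0$ is multiplicative on the divisors of $P$, then
\begin{equation*}
\Bigl\lvert\sum_{d\mid P}\lambda(d)h(d)-\prod_{p\mid P}(1-h(p))\Bigr\rvert
\le2^{-r}\prod_{p\mid P}(1+2h(p)).
\end{equation*}
\end{lemma}

\begin{proof}
Let $n := \omega(\gcd(a,P))$.
Then $\sum_{d\mid a}\lambda(d)=\sum_{0\le i\le r}(-1)^i\binom{n}{i}$, which is $1$ if $n=0$ and $\binom{n-1}{r}\ge0$ otherwise.
The left side of the display is at most $\sum_{d\mid P:\,\omega(d)>r}h(d)$, and hence at most $\sum_{d\mid P}2^{\omega(d)-r}h(d)$, which is the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:primes}]
Keep $\delta\le1/2$ and the choice \eqref{EQN:choose-L}, so that \eqref{INEQ:remainder} holds with $\xi=1$.
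By Lemma~\ref{LEM:sifted-densities} and Mertens' estimate, there is an absolute constant $C_1>0$ with $\prod_{L<p\le X}(1+2h_i(p))\ll(\log X)^{C_1}$ for each $i$.
Apply Lemma~\ref{LEM:Brun} with
\begin{equation*}
r := 2\lceil(C_1+2)\log\log X\rceil, \qquad Y := X^{\delta/(4r)}, \qquad P := \prod_{L<p\le Y}p.
\end{equation*}
Since $A$ is large, $L<Y\le X$.
If $\lambda(d)\ne0$, then $d$ is square-free, coprime to $M$, and at most $Y^r=X^{\delta/4}$.
In the notation of Lemma~\ref{LEM:sifted-densities}, the choice of $r$ and Mertens' estimate give
\begin{equation*}
\sum_{d\mid P}\lambda(d)h_i(d)=\Pi_i+O(L^{-2}),
\qquad \Pi_0\ll\frac{\log L}{\log Y}\ll\frac{(\log L)^2}{L}.
\end{equation*}
By Lemma~\ref{LEM:Brun}, Proposition~\ref{PROP:variance}, and \eqref{INEQ:remainder}, we therefore have
\begin{align*}
\sum_{\gcd(a,P)=1}(N(a)-m(a))^2
&\le\sum_{d\mid P}\lambda(d)\Var(d) \\
&=L^2X^3\bigl[\rho(\Pi_2-2\Pi_1+\Pi_0)+(\Sing(1)-\rho)\Pi_2+\kappa\Pi_1\bigr]+O(X^3).
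\end{align*}
Each of the three terms in the bracket is $O(\Pi_0/L)$, by Lemmas~\ref{LEM:local}--\ref{LEM:weight}.
Thus
\begin{equation}
\label{INEQ:sifted-variance}
\sum_{\gcd(a,P)=1}(N(a)-m(a))^2\ll X^3(\log L)^2.
\end{equation}

A prime $a\in\Exc$ with $Y<a\le A$ is coprime to $P$ and has $\omega_L(a)=0$.
By \eqref{INEQ:exception-cost} and Lemma~\ref{LEM:lower}(1), it contributes $\gg L^2(\log L)^{-16}$ to \eqref{INEQ:sifted-variance}.
So the number of primes in $\Exc\cap[1,A]$ is
\begin{equation*}
\ll Y+\frac{X^3(\log L)^{18}}{L^2}\ll\frac{A(\log\log A)^{18}}{(\log A)^2}. \qedhere
\end{equation*}
\end{proof}

\end{document}
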